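\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Zd}{\mathbb{Z}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the limit law for the chemical distance in high dimensional critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Chinmay, Hanson and Sosoe showed that in high-dimensional critical percolation the chemical distance, the resistance and the number of pivotal edges between two distant connected points converge, after rescaling, to multiples of a single Brownian hitting time. We give a short proof of this theorem, with the same constants and under the same hypothesis on the two-point function. Beyond that hypothesis we use only textbook tools, chiefly the BK inequality and Menger's theorem.

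The main step is a regeneration property of long connections, which also constructs the incipient infinite cluster. The limit law then follows from a linear integral equation for the Laplace transform.
\end{abstract}

\section{Introduction}
A critical percolation cluster carries several natural metrics, among them the graph (or chemical) distance and the effective resistance. Above six dimensions, large clusters are expected to resemble critical branching random walks. A connection between two distant points should then look like a random walk path, and each of these metrics should count the steps of the walk, up to a constant factor. In particular, they should grow like the square of the Euclidean distance. Bounds of this order were obtained in \cite{KN2, CHS}.

The exact limit law was found by Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS}. They compute all moments of truncated sums along the pivotal edges. To decouple the terms they rely on their earlier robust construction of the incipient infinite cluster (IIC) \cite{IIC}. To remove the truncations they use the one-arm estimate of \cite{KN} and a tail bound from \cite{CHS}. An independent proof is contained in the work of Blanc-Renaudie and Hutchcroft \cite{BRH}, where the decoupling comes from the lace expansion or is taken as an additional hypothesis.

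The proof given here uses none of these inputs. It takes place at one pivotal edge at a time, and the decoupling it needs is proved from scratch in Section~\ref{sec:regen}.

\subsection{Main Results}
We consider nearest-neighbor bond percolation on $\Zd$ at the critical parameter $p=p_c$, and write $\tau(x,y)=\tau(y-x)=\Pp(x\lra y)$. Our standing assumption is
\begin{equation}\label{eq:twopt}
d>6\qquad\text{and}\qquad \lim_{|x|\to\infty}|x|^{d-2}\tau(x)=\mathbf{c}\in(0,\infty).
\end{equation}
It is known to hold for $d\ge 11$ \cite{Hara, FH}. Let $\Pp_x=\Pp(\,\cdot\mid 0\lra x)$, with expectation $\E_x$. For connected vertices $x$ and $y$, let $P(x,y)$ be the number of pivotal edges for their connection, $R(x,y)$ their effective resistance when open edges are unit resistors, and $D(x,y)$ their chemical distance. Put
\[
\beta=\frac{p_c}{1-p_c},\qquad z_d=\frac{\Gamma(d/2-1)}{2\pi^{d/2}} .
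\]

\begin{theorem}[\cite{CCHS}]\label{thm:main}
Assume \eqref{eq:twopt}. The constants defined in \eqref{eq:alpha} below satisfy $0<\alpha_P\le\alpha_R\le\alpha_D<\infty$. Under $\Pp_x$, as $|x|\to\infty$,
\[
\frac{z_d}{2d\,\mathbf{c}\beta\,|x|^2}\left(\frac{P(0,x)}{\alpha_P},\ \frac{R(0,x)}{\alpha_R},\ \frac{D(0,x)}{\alpha_D}\right)
\]
converges in distribution to $(T_d,T_d,T_d)$. Here $T_d$ is the hitting time of $\be_1$ by a Brownian motion started at $0$ and conditioned to hit $\be_1$. It has density
\[
f_d(t)=\frac{t^{-d/2}e^{-1/(2t)}}{2^{d/2-1}\,\Gamma(d/2-1)},\qquad t>0 .
\]
\end{theorem}

The constants are those of \cite{CCHS}. We show in Corollary~\ref{cor:iic} that $\Pp_x$ converges weakly to a measure $\nu$, the IIC measure. Write $\cW$ for the cluster of the origin under $\nu$, and $\cW_v$ for a copy of it translated by $v$. Take $\cW_0$ and $\cW_{\be_1}$ independent, and delete from $\cW_{\be_1}$ the vertices of $\cW_0$. Let $\Xi$ be the event that $\be_1$ is still connected to infinity. On $\Xi$, let $z'$ be the near endpoint of the first pivotal edge for this connection. With $R$ and $D$ computed after the deletion,
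\begin{equation}\label{eq:alpha}
\alpha_P=\Pp(\Xi),\qquad \alpha_R=\E[1+R(\be_1,z');\,\Xi],\qquad \alpha_D=\E[1+D(\be_1,z');\,\Xi].
\end{equation}

Two further statements follow in a few lines each. They are not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:second}
Assume \eqref{eq:twopt}, and let $|x|\to\infty$.
\begin{enumerate}
\item[(i)] Let $F\subset\Zd\setminus\{0\}$ be finite and let $D^F$ be the chemical distance off $F$. For $\lambda\ge0$,
\[
\E_x\big[e^{-\lambda D^F(0,x)/|x|^2};\,0\lra x\text{ off }F\big]\longrightarrow \nu(0\lra\infty\text{ off }F)\ \E\, e^{-2d\mathbf{c}\beta\alpha_D\lambda T_d/z_d}.
\]
\item[(ii)] If $A_1,A_2$ are cylinder events and $A_2^x$ is the translate of $A_2$ by $x$, then $\Pp_x(A_1\cap A_2^x)\to\nu(A_1)\nu(A_2)$.
\end{enumerate}
\end{theorem}

{\bf Remark 1.} Part (i) is the version with an obstacle proved in \cite{CCHS}. Part (ii) is the ``two-blob'' property of \cite{BRH}. It is assumed alongside \eqref{eq:twopt} in the non-perturbative results of \cite{BRH} and in \cite{CCF}; both papers point out that the methods of \cite{IIC} should make this unnecessary.

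{\bf Remark 2.} The proof also applies to spread-out models satisfying \eqref{eq:twopt}. One replaces $2d\alpha$ by the sum, over the neighbors of the origin, of the corresponding constants, and widens the unit margins around boxes to the range of the model.

\subsection{Related Work}
Several ingredients below are borrowed. The decomposition of the metrics along pivotal edges, the description \eqref{eq:alpha} of the constants, and the kind of error estimates found in Lemmas~\ref{lem:oneend} and~\ref{lem:errors} come from \cite{CCHS}. That the three limits coincide was first observed in \cite{BRH}. Cutting a cluster at a pivotal edge, and separating the two sides so that their interaction is bounded by an open triangle diagram, go back to Aizenman and Newman \cite{AN} and Barsky and Aizenman \cite{BA}. The same cut starts the lace expansion \cite{HS}.

The IIC was constructed in the plane by Kesten \cite{K}, using a contraction argument over many scales. In high dimensions it was constructed by van der Hofstad and J\'arai \cite{HJ} with the lace expansion, and in \cite{IIC} by adapting Kesten's scheme. The theorem of \cite{IIC} allows conditioning on a connection to an arbitrary distant set and needs only up-to-constants bounds on $\tau$. We do not recover that generality: our argument is short because it uses the consequence $\tau(x+v)/\tau(x)\to1$ of \eqref{eq:twopt}.

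Our regeneration is modeled on the splitting technique for Markov chains \cite{AtN, N}. In percolation, the closest arguments we know are those of Panis and Schapira \cite{PS}, who bound the expected number of pioneers by marking one pivotal edge and showing that regular pioneers are typical, and of Blanc-Renaudie \cite{BR}, who approximates a connection by a Markov chain of subcritical clusters and obtains Green function asymptotics for the near-critical two-point function. To our knowledge the weights of Definition~\ref{def:gate}, and the resulting one-step proof of Proposition~\ref{prop:regen}, are new.

\subsection{Outline of the proof}
Section~\ref{sec:prelim} fixes notation and shows that a long connection leaves any fixed box through a single nearby edge.

In Section~\ref{sec:regen} we show that the cluster near $0$ forgets the far end of the connection. If we cut at a pivotal edge, the far side must reach $x$ while avoiding the near side, and \eqref{eq:twopt} does not give the asymptotic probability of this. We therefore cut only where a straight open segment of length $L$ begins, and we resample that segment. The connection to $x$ then restarts at distance $L$, the avoidance costs a relative error $O(L^{6-d})$, and what remains is the known function $\tau$. Discounting each such place by the weight of the earlier ones produces an approximate partition of unity.

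In Section~\ref{sec:equation} we expand $1-e^{-Y/n^2}$ as a telescoping sum over pivotal edges, where $Y$ is a linear combination of $P$, $R$ and $D$. This gives the equation $Z\approx\tau-\mathrm{const}\cdot n^{-2}Z*\tau$ for the Laplace transform $Z$. Its continuum limit is the resolvent equation of Brownian motion, which we solve in Section~\ref{sec:limit}. Theorem~\ref{thm:second} is proved in Section~\ref{sec:second}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and basic estimates}
Let $B_k=[-k,k]^d\cap\Zd$, $B_k(v)=v+B_k$ and $\langle x\rangle=\max(1,|x|)$. The open cluster of the origin, viewed as a graph, is $\cC$. ``Off $A$'' means in the graph obtained by deleting the vertices of $A$. Constants $C$ depend only on $d$, except that from Section~\ref{sec:equation} on they may also depend on the numbers $\lambda_P,\lambda_R,\lambda_D$ introduced below.

We use the following standard facts; see \cite{G} for the percolation results.
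\begin{itemize}
\item The BK inequality \cite{BK}: $\Pp(A_1\circ A_2)\le\Pp(A_1)\Pp(A_2)$ for increasing events $A_1,A_2$, where $\circ$ denotes disjoint occurrence. It implies $\Pp(u,z\in\cC)\le\sum_w\tau(w)\tau(w,u)\tau(w,z)$.
\item Menger's theorem: two connected sets of vertices are either joined by two edge-disjoint paths or separated by the removal of one edge.
\item All clusters are finite almost surely. Indeed, uniqueness of the infinite cluster and the Harris inequality give $\Pp(0\lra\infty)^2\le\tau(x)$, and $\tau(x)\to0$.
\item The elementary convolution bound \cite[Proposition 1.7]{HHS}: for $a\ge b>0$,
\begin{equation}\label{eq:conv}
\sum_z\langle z\rangle^{-a}\langle x-z\rangle^{-b}\le C_{a,b}\begin{cases}\langle x\rangle^{-b}&\text{if }a>d,\\ \langle x\rangle^{d-a-b}&\text{if }a<d<a+b.\end{cases}
\end{equation}
\end{itemize}
From \eqref{eq:twopt} and \eqref{eq:conv} we have
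\[
\tau(x)\asymp\langle x\rangle^{2-d},\qquad \tau^{*2}(x)\le C\langle x\rangle^{4-d},\qquad \tau^{*3}(x)\le C\langle x\rangle^{6-d},
\]
and, for each fixed $v$,
\begin{equation}\label{eq:ratio}
\tau(x+v)/\tau(x)\longrightarrow1\qquad\text{as }|x|\to\infty .
\end{equation}

\subsection{Additive Quantities}
Let $\cK$ be a connected subgraph of $\Zd$ with a root $o$ and a target $z$, which is a vertex of $\cK$ or $\infty$. An edge is \emph{pivotal} if its removal separates $o$ from $z$. All self-avoiding paths from $o$ to $z$ cross the pivotal edges in the same order and direction, and we write $b=(\underline b,\overline b)$ accordingly. Removing $b$ splits $\cK$ into the \emph{near side} $\cK^b$, which contains $o$, and the \emph{far side}.

Fix $\lambda_P,\lambda_R,\lambda_D\ge0$, with sum $\Lambda$, and set
\[
Y=\lambda_PP+\lambda_RR+\lambda_DD,\qquad Z_n(x)=\E\big[e^{-Y(0,x)/n^2};\,0\lra x\big]\quad(n\ge1\text{ real}).
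\]
Since $P\le R\le D$, we have $Y\le\Lambda D$. If $b$ is pivotal, the series law gives
\[
Y(o,z)=Y(o,\underline b)+\Lambda+Y(\overline b,z).
\]

Let $\omega'$ be an independent percolation configuration. For an oriented edge $b=(u,v)$ and a nonnegative function $\Psi$ of two graphs,
\begin{equation}\label{eq:cut}
\begin{split}
&\E\big[\Psi(\text{near side},\text{far side});\ b\text{ is pivotal for }0\lra z\big]\\
&\qquad=\beta\,\E\big[\Psi(\cC,\cC');\ u\in\cC,\ v\lra z\text{ off }\cC\text{ in }\omega'\big],
\end{split}
\end{equation}
where $\cC'$ is the cluster of $v$ off $\cC$ in $\omega'$. To see this, close $b$, which accounts for the factor $\beta$. Then condition on the cluster of the origin, which reveals only the edges touching it.

\subsection{Stems}
\begin{definition}
Let $b$ be the first pivotal edge whose far side is disjoint from $B_k(o)$. The \emph{stem} of order $k$ is $H_k(\cK,z)=(\cK^b,b)$. If there is no such edge we set $H_k(\cK,z)=\dagger$. We abbreviate $H_k=H_k(\cC,x)$, the root being $0$.
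\end{definition}
We write $|H_k|$ for the number of vertices of the near side, and $H_k\subset B_m$ if the near side lies in $B_m$. By convention $|\dagger|=\infty$ and $\dagger\not\subset B_m$. A stem other than $\dagger$ determines the stems of lower order, and all vertices and edges of $\cK$ that meet $B_k(o)$.

For $m>k$, let $\mathcal E_{k,m}$ be the event that there do not exist two edge-disjoint open paths from $B_k$ to $B_m^c$. Suppose that $\mathcal E_{k,m}$ occurs and $v\lra x$, where $v\in B_k$ and $x\notin B_m$. By Menger's theorem, closing a single edge disconnects $B_k$ from $B_m^c$. This edge is pivotal for $v\lra x$, its near side lies in $B_m$, and its far side misses $B_k$.

\begin{lemma}\label{lem:oneend}
For each $k$,
\[
\lim_{m\to\infty}\ \sup_{x\notin B_m}\ \Pp(B_k\lra x,\ \mathcal E_{k,m}^c)/\tau(x)=0 .
\]
Consequently, if $J_s$ is the number of pivotal edges for $0\lra x$ whose near side lies in $B_s$, then for all $k$ and $\ell$,
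\begin{equation}\label{eq:tight}
\lim_{m\to\infty}\limsup_{|x|\to\infty}\Pp_x(H_k\not\subset B_m)=0,\qquad
\lim_{s\to\infty}\limsup_{|x|\to\infty}\Pp_x(J_s<\ell)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Take two edge-disjoint open arms from $B_k$ to $B_m^c$. Follow an open path from $x$ towards $B_k$. If it meets an arm, continue along that arm to $B_k$. One of the arms is left unused, so $\{B_k\lra x\}\circ\{B_k\lra B_m^c\}$ occurs. This has probability at most $C_k\tau(x)\Pp(B_k\lra B_m^c)$, and the last factor tends to $0$ because clusters are finite.

The first limit in \eqref{eq:tight} follows. If $H_k\subset B_m$, the pivotal edges defining $H_k$ and $H_{m+1}$ are different. Applying the first limit to $\ell$ successive orders gives the second.
\end{proof}

\section{Regeneration}\label{sec:regen}
The next proposition says that a long connection is close in law to a finite initial piece, whose distribution does not involve $x$, followed by a fresh connection to $x$.

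\begin{proposition}\label{prop:regen}
Let $k\ge0$ and $\eta>0$. There are an integer $r$ and a finitely supported function $\rho(h,v)\ge0$, defined for stems $h$ and vertices $v\in B_r$, such that for all large $|x|$,
\begin{equation}\label{eq:regen}
\Big|\,\E[f(H_k)\,g;\,0\lra x]-\sum_{h,v}\rho(h,v)f(h)\,\E[g;\,v\lra x]\,\Big|\le\eta\,\tau(x).
\end{equation}
The bound holds simultaneously for all $[0,1]$-valued functions $f$ on stems and all $[0,1]$-valued random variables $g$ that do not depend on the edges contained in $B_r$.
\end{proposition}

The proof also yields a bound that we will use to show $\alpha_P>0$.

\begin{lemma}\label{lem:sum}
For all small $\eps>0$, $\ \sum_u\E[e^{-\eps P(0,u)};\,0\lra u]\le C/\eps$.
\end{lemma}

Until the end of Section~\ref{sec:regenproof} we fix integers $L,s\ge1$ and a number $0<\eps\le1/L$. The constants $C$ do not depend on them.

\subsection{Weights on pivotal edges}
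For $a\in\Zd$, let $\gamma_a$ be the straight path from $a$ to $a^+=a+L\be_1$, and let $b_a=(a,a+\be_1)$ be its first edge. Let $\cT_a$ be the event that $a$ is the only vertex of $\gamma_a$ in $\cC$. When $\cT_a$ occurs we call $a$ a \emph{tip}.

\begin{definition}\label{def:gate}
For $z\in\Zd$, set
\[
w_a(z)=\one\{\gamma_a\text{ is open}\}\ \Pp\big(\cT_a,\ a^+\lra z\ \big|\ \text{the edges outside }\gamma_a\big),\qquad N(z)=\sum_a w_a(z).
\]
\end{definition}

Opening $\gamma_a$ in a configuration of $\cT_a\cap\{a^+\lra z\}$ makes $b_a$ pivotal for $0\lra z$, and the near side of $b_a$ is the old cluster of the origin. Thus $w_a(z)\in[0,1]$ vanishes unless $b_a$ is pivotal for $0\lra z$, and $N(z)\le P(0,z)$. Resampling an open segment of $\cC$ only removes edges from $\cC$, so the weights are functions of the graph $\cC$. We may therefore write $N(\cC,z)$, and evaluate $N$ on other clusters.

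If $b$ is pivotal for $0\lra z$, let $N_{<b}(z)$ be the sum of $w_a(z)$ over the pivotal edges $b_a$ that precede $b$. We claim that
\begin{equation}\label{eq:past}
N(\cC^b,\underline b)\le N_{<b}(z)\le N(\cC^b,\underline b)+L .
\end{equation}
Both quantities are sums over the pivotal edges $b_a$ preceding $b$. Suppose $\gamma_a$ is open and does not contain $b$. Then $\gamma_a\subset\cC^b$. However $\gamma_a$ is resampled, $\cT_a$ is decided within $\cC^b$, and $a^+$ is connected to $z$ if and only if it is connected to $\underline b$ within $\cC^b$. So the two weights of $a$ agree. If $\gamma_a$ is not open, both vanish. Finally, at most $L$ segments $\gamma_a$ contain $b$, and these have weight zero in $\cC^b$. This proves \eqref{eq:past}.

\subsection{Counting tips}
Define the finite quantities
\[
\Sigma=\sum_u\E\big[e^{-\eps N(u)};\ u\in\cC\subset B_s\big],\qquad
\Theta=\sum_a\E\big[e^{-\eps N(a)};\ \cT_a,\ \cC\subset B_s\big].
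\]
The following lemma shows that, with these weights, a positive fraction of the vertices are tips, and a connection started at $a^+$ is unlikely to meet $\cC$.

\begin{lemma}\label{lem:tips}
We have $\Sigma\le C(1+\Theta)$ and
\begin{equation}\label{eq:interaction}
\sum_a\E\Big[e^{-\eps N(a)}\sum_{z\in\cC}\tau(a^+,z);\ a\in\cC\subset B_s\Big]\le CL^{6-d}(1+\Theta).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal A_j(c;u,z)$ be the increasing event that there are edge-disjoint open self-avoiding paths from $c$ to $u$ and from $c$ to $z$, of total length at least $j$. Put $\sigma_j(t)=\sum_u\Pp(\mathcal A_j(0;u,u+t))$. By BK, $\sigma_j(t)\le\tau^{*2}(t)$. Since clusters are finite, dominated convergence gives $\sigma_j(t)\to0$ as $j\to\infty$. We first show that for all $t\in\Zd$ and $j\ge0$,
\begin{equation}\label{eq:branch}
\sum_u\E\big[e^{-\eps N(u)};\ u,u+t\in\cC\subset B_s,\ D(u,u+t)\ge j\big]\le(1+2d\beta\Sigma)\,\sigma_j(t).
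\end{equation}
If no edge is pivotal for both $0\lra u$ and $0\lra u+t$, then $\mathcal A_j(0;u,u+t)$ occurs, by Menger's theorem applied with a sink attached to $u$ and to $u+t$. This case contributes at most $\sigma_j(t)$. Otherwise let $b$ be the last common pivotal edge. Then $\mathcal A_j(\overline b;u,u+t)$ occurs in the far side of $b$, for the same reason. Moreover $\cC^b\subset B_s$, and $N(u)\ge N(\cC^b,\underline b)$ by \eqref{eq:past}. By \eqref{eq:cut}, the contribution of a given pair $(b,u)$ is at most
\[
\beta\,\E\big[e^{-\eps N(\underline b)};\ \underline b\in\cC\subset B_s\big]\ \Pp\big(\mathcal A_j(\overline b;u,u+t)\big).
\]
Summing over $u$ and then over $b$ proves \eqref{eq:branch}.

Since $\sum_{i\ge1}\tau^{*2}(i\be_1)<\infty$, we can fix $j\ge1$, depending only on $d$, such that $2d\beta\sum_{i\ge1}\sigma_j(i\be_1)\le1/2$. For $u\in\cC$, let $a(u)$ be the last vertex of $\cC$ on the ray $u,u+\be_1,u+2\be_1,\dots$. It is a tip. By \eqref{eq:branch}, the vertices $u$ with $D(u,a(u))\ge j$ contribute at most $C+\Sigma/2$ to $\Sigma$.

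Now suppose $D(u,a(u))<j$. An edge that is pivotal for $0\lra a(u)$ but not for $0\lra u$ separates $u$ from $a(u)$, so there are fewer than $j$ such edges. Applying \eqref{eq:past} at the last common pivotal edge, if there is one, gives $N(a(u))\le N(u)+L+j$. Each tip equals $a(u)$ for at most $j$ such vertices $u$. Hence
\[
\Sigma\le C+\Sigma/2+j\,e^{\eps(L+j)}\,\Theta ,
\]
and the first claim follows because $\eps L\le1$.

For \eqref{eq:interaction}, write $z=a+t$ and use \eqref{eq:branch} with $j=0$. The left side is at most $(1+2d\beta\Sigma)\,\tau^{*3}(L\be_1)\le CL^{6-d}(1+\Theta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regen} and Lemma~\ref{lem:sum}}\label{sec:regenproof}
Set $r=s+L$. Below, ``$|x|$ large'' may depend on $k$, $L$, $\eps$ and $s$, but not on $f$ or $g$.

\medskip\noindent{\bf Step 1. A partition of unity.} On $\{0\lra x\}$, call a pivotal edge $b$ \emph{early} if $\cC^b\subset B_s$. The early edges are the first $J_s$ pivotal edges. Define
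\[
\pi_a=\eps\,w_a(x)\,e^{-\eps N(\cC^{b_a},a)}\,\one\{b_a\text{ is early}\},\qquad S=\sum_a\pi_a,\qquad U=\sum_{a:\ b_a\text{ early}}w_a(x).
\]
The intervals $[N_{<b_a}(x),\,N_{<b_a}(x)+w_a(x)]$, for $b_a$ early, tile $[0,U]$. For $t$ in such an interval, \eqref{eq:past} gives $t-L-1\le N(\cC^{b_a},a)\le t$. Comparing $S$ with $\int_0^U\eps e^{-\eps t}\,\mathrm dt$, we obtain
\begin{equation}\label{eq:unity}
1-e^{-\eps U}\le S\le e^{\eps(L+1)}\le e^2 .
\end{equation}

\medskip\noindent{\bf Step 2. Factorization.} Let $f_a=f(H_k(\cC^{b_a},a))$, which depends only on the near side of $b_a$. By Definition~\ref{def:gate}, every bounded random variable $\Psi$ satisfies
\[
\E[w_a(x)\Psi]=p^L\,\E\big[\Psi(\omega\cup\gamma_a);\ \cT_a,\ a^+\lra x\big],
\]
where $\omega\cup\gamma_a$ is the configuration $\omega$ with $\gamma_a$ opened. On $\cT_a$, the near side of $b_a$ in $\omega\cup\gamma_a$ is the cluster $\cC$ of $\omega$. For $a\in B_s$, opening $\gamma_a$ does not change $g$. Therefore
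\[
\E[\pi_af_a\,g]=\eps p^L\,\E\big[e^{-\eps N(a)}f(H_k(\cC,a))\,g;\ \cT_a,\ \cC\subset B_s,\ a^+\lra x\big].
\]
Condition on $\cC=A$. As $g$ does not depend on the edges touching $A$, the conditional expectation of $g\one\{a^+\lra x\}$ is $\E[g;\,a^+\lra x\text{ off }A]$. By BK and \eqref{eq:ratio}, for $|x|$ large,
\[
0\le\E[g;\,a^+\lra x]-\E[g;\,a^+\lra x\text{ off }A]\le\sum_{z\in A}\tau(a^+,z)\tau(z,x)\le2\tau(x)\sum_{z\in A}\tau(a^+,z).
\]
We now define
\[
\rho(h,a^+)=\eps p^L\,\E\big[e^{-\eps N(a)};\ H_k(\cC,a)=h,\ \cT_a,\ \cC\subset B_s\big].
\]
Its total mass is $|\rho|=\eps p^L\Theta$. Summing over $a$ and using \eqref{eq:interaction},
\begin{equation}\label{eq:factor}
\Big|\sum_a\E[\pi_af_a\,g]-\sum_{h,v}\rho(h,v)f(h)\,\E[g;\,v\lra x]\Big|\le CL^{6-d}(1+|\rho|)\,\tau(x).
\end{equation}

\medskip\noindent{\bf Step 3. The mass is bounded.} Take $f=g=1$ in \eqref{eq:factor}, divide by $\tau(x)$ and let $|x|\to\infty$. By \eqref{eq:ratio} and \eqref{eq:unity},
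\[
|\rho|\le e^2+CL^{6-d}(1+|\rho|).
\]
From now on let $L\ge L_0$, where $L_0=L_0(d)$ is so large that this forces $|\rho|\le C$. Lemma~\ref{lem:tips} then gives
\begin{equation}\label{eq:Sigma}
\Sigma\le\frac{C}{\eps p^L}\qquad\text{for every }s .
\end{equation}
Lemma~\ref{lem:sum} follows on taking $L=L_0$ and $s\to\infty$, since $N(u)\le P(0,u)$.

\medskip\noindent{\bf Step 4. Conclusion.} By \eqref{eq:past}, $N(\cC^b,\underline b)\le U$ for every early edge $b$. So \eqref{eq:cut}, \eqref{eq:ratio} and \eqref{eq:Sigma} give, for $|x|$ large,
\[
\E_x\big[J_s\,e^{-\eps U}\big]\le\E_x\sum_{b\text{ early}}e^{-\eps N(\cC^b,\underline b)}\le C\Sigma\le\frac{C}{\eps p^L}.
\]
Together with \eqref{eq:unity}, this shows that for every $\ell\ge1$,
\[
\E_x|S-1|\le\big(e^{\eps(L+1)}-1\big)+\frac{C}{\ell\,\eps p^L}+\Pp_x(J_s<\ell).
\]
Next, $f_a=f(H_k)$ whenever $b_a$ comes strictly after the pivotal edge defining $H_k$. There are at most $|H_k|$ other pivotal edges, and $\pi_a\le\eps$. Hence
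\[
\Big|\sum_a\pi_af_a-Sf(H_k)\Big|\le\min(\eps|H_k|,e^2).
\]
Combining the last two displays with \eqref{eq:factor}, the left side of \eqref{eq:regen} is at most $\tau(x)$ times
\[
CL^{6-d}+\big(e^{\eps(L+1)}-1\big)+\E_x\min(\eps|H_k|,e^2)+\frac{C}{\ell\,\eps p^L}+\Pp_x(J_s<\ell).
\]
Choose $L$ large, then $\eps$ small, then $\ell$ large, and finally $s$ large. By \eqref{eq:tight}, this sum is then less than $\eta$ for all large $|x|$. \qed

\subsection{The incipient infinite cluster}
\begin{corollary}\label{cor:iic}
As $|x|\to\infty$, $\Pp_x$ converges weakly to a measure $\nu$. Under $\nu$ the cluster $\cW$ of the origin is infinite and all its stems are finite. For each $k$, the law of $H_k$ under $\Pp_x$ converges in total variation to that of $H_k(\cW,\infty)$. Moreover, with $\rho$ and $f$ as in Proposition~\ref{prop:regen},
\begin{equation}\label{eq:rhoiic}
\Big|\sum_{h,v}\rho(h,v)f(h)-\E f(H_k(\cW,\infty))\Big|\le\eta .
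\end{equation}
\end{corollary}
\begin{proof}
With $g=1$, \eqref{eq:regen} and \eqref{eq:ratio} give
\[
\limsup_{|x|\to\infty}\ \sup_f\Big|\E_xf(H_k)-\sum_{h,v}\rho(h,v)f(h)\Big|\le\eta .
\]
Since $\eta$ is arbitrary, the laws of $H_k$ are Cauchy in total variation. By \eqref{eq:tight}, their limit does not charge $\dagger$. The limits are consistent in $k$, so they are the laws of an increasing sequence of stems. Let $\cW$ be its union. Then \eqref{eq:rhoiic} holds.

Given $\cC$, the edges that do not touch $\cC$ are independent Bernoulli variables. So for an event $A_1$ depending on the edges of $B_k$, the probability $\Pp(A_1\mid\cC)$ is a function of $H_k$ on $\{H_k\ne\dagger\}$. Hence $\Pp_x(A_1)$ converges. The limit $\nu$ is obtained by opening the edges of $\cW$, closing the other edges that touch it, and percolating independently elsewhere.
\end{proof}

\begin{corollary}\label{cor:weighted}
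With $k$, $\eta$ and $\rho$ as in Proposition~\ref{prop:regen}, there is an $n_0$ such that, for all $n\ge n_0$, all $|x|\ge n_0$ and all $[0,1]$-valued $f$,
\[
\Big|\,\E\big[f(H_k)e^{-Y(0,x)/n^2};\,0\lra x\big]-\sum_{h,v}\rho(h,v)f(h)Z_n(x-v)\Big|\le2\eta\,\tau(x).
\]
\end{corollary}
\begin{proof}
Let $Y^*$ be the value of $Y(0,x)$ after all edges contained in $B_r$ are opened. Apply \eqref{eq:regen} with $g=e^{-Y^*/n^2}$, where $g=0$ if there is no connection. Let $v\in B_r$ and $x\notin B_m$. On $\mathcal E_{r,m}\cap\{v\lra x\}$, closing some edge $b$ disconnects $B_r$ from $B_m^c$. By the series law, both $Y^*$ and $Y(v,x)$ equal $Y(\underline b,x)$ plus a number in $[0,\Lambda|B_m|]$. So on this event
\[
\big|g-e^{-Y(v,x)/n^2}\big|\le\Lambda|B_m|/n^2 .
\]
This applies both to $v=0$ and to the finitely many $v$ charged by $\rho$. Choose $m$ large using Lemma~\ref{lem:oneend}, and then $n_0$.
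\end{proof}

\section{An integral equation}\label{sec:equation}
Put $\alpha=\lambda_P\alpha_P+\lambda_R\alpha_R+\lambda_D\alpha_D$.

\begin{proposition}\label{prop:equation}
The constant $\alpha$ is finite. If $n\to\infty$ and $x=x_n$ satisfies $x_n/n\to\xi\ne0$, then
\[
\tau(x)-Z_n(x)=2d\beta\alpha\,n^{-2}(Z_n*\tau)(x)+o(n^{2-d}).
\]
\end{proposition}

We need notation for the increment of $Y$ between consecutive pivotal edges. Let $\cK$ have root $v$ and target $z$, and let $A$ be a set of vertices. If $v$ is not connected to $z$ in $\cK$ off $A$, set $y_A(\cK,z)=0$. Otherwise, let $z'$ be the near endpoint of the first pivotal edge for this connection, with $z'=z$ if there is none, and set
\[
y_A(\cK,z)=\Lambda+Y(v,z'),\qquad\text{computed in $\cK$ off $A$.}
\]
In this notation $\alpha=\E\,y_{\cW_0}(\cW_{\be_1},\infty)$. When $\cK$ is the cluster of $v$ in $\omega'$ and the target is $x$, we write simply $y_A$; it is zero if $v\not\lra x$ in $\omega'$.

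Pivotal edges, geodesics and the electrical current all lie on self-avoiding paths from the root to the target. This gives two properties.
\begin{enumerate}
\item[(a)] The value $y_A(\cK,z)$ depends only on those vertices of $A$ that lie on a self-avoiding path from $v$ to $z$ in $\cK$.
\item[(b)] If $A\subset B_K(v)$ and $H_K(\cK,z)\ne\dagger$, then $y_A(\cK,z)$ is a function of $A$ and $H_K(\cK,z)$.
\end{enumerate}

We will truncate $y_\cC$ at a level $M\ge1$ and replace $\cC$ by $\cC\cap B_K(v)$. The errors are the following sums over oriented edges $(u,v)$:
\[
E_1=\sum_{(u,v)}\E\big[(y_\cC-M)^+;\,0\lra u\big],\qquad
E_2=\sum_{(u,v)}\Pp\big(0\lra u,\ y_\cC\ne y_{\cC\cap B_K(v)}\big).
\]

\begin{lemma}\label{lem:errors}
Uniformly in $x$, we have $E_1\le o_{M\to\infty}(1)\langle x\rangle^{4-d}$ and $E_2\le o_{K\to\infty}(1)\langle x\rangle^{4-d}$. Also, $\E\,y_A\le C\tau(v,x)$ for every deterministic $A$.
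\end{lemma}

\subsection{Leading order term}
\begin{proof}[Proof of Proposition~\ref{prop:equation}, given Lemma~\ref{lem:errors}]
On $\{0\lra x\}$, let $u_1,\dots,u_q$ be the near endpoints of the pivotal edges, in order, and let $u_{q+1}=x$. By the series law,
\[
1-e^{-Y(0,x)/n^2}=\big(1-e^{-Y(0,u_1)/n^2}\big)+\sum_{i=1}^qe^{-Y(0,u_i)/n^2}\big(1-e^{-Y(u_i,u_{i+1})/n^2}\big).
\]
Since $Y(0,u_1)\le\Lambda|H_0|$, the first term has expectation $o(\tau(x))$ by \eqref{eq:tight}. We apply \eqref{eq:cut} to the sum. With $\phi_n(y)=n^2(1-e^{-y/n^2})$, this gives
\[
n^2\big(\tau(x)-Z_n(x)\big)=\beta\sum_{(u,v)}\E\big[e^{-Y(0,u)/n^2}\phi_n(y_\cC);\,0\lra u\big]+o(n^{4-d}).
\]
We have $|\phi_n(y)-\min(y,M)|\le(y-M)^++M^2n^{-2}\one\{y>0\}$ and $\sum_{(u,v)}\tau(u)\tau(v,x)=O(n^{4-d})$. So for fixed $K$ and $M$,
\begin{equation}\label{eq:truncated}
\big|n^2\big(\tau(x)-Z_n(x)\big)-\beta I_n\big|\le\beta(E_1+ME_2)+o(n^{4-d}),
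\end{equation}
where
\[
I_n=\sum_{(u,v)}\E\big[e^{-Y(0,u)/n^2}\min(y_{\cC\cap B_K(v)},M);\,0\lra u\big].
\]

To evaluate $I_n$, write $v=u+\be$ with $\be$ a unit vector. For a stem $h$ of order $K+1$ rooted at $0$, put
\[
f_\be(h)=\E\min\big(y_{h\cap B_K(\be)}(\cW_\be,\infty),M\big),\qquad f_\be(\dagger)=0 .
\]
First integrate out $\omega'$. By (b) and Corollary~\ref{cor:iic}, as $|x-u|\to\infty$ and uniformly in $A\subset B_K(v)$,
\[
\E\min(y_A,M)=\tau(x-u)\big(\E\min(y_A(\cW_v,\infty),M)+o(1)\big).
\]
Next, view $\cC$ from the root $u$, with target $0$. Its stem of order $K+1$ determines $\cC\cap B_K(v)$, unless it equals $\dagger$, and the conditional probability of that tends to zero as $|u|\to\infty$. Fix $\eta>0$ and apply Corollary~\ref{cor:weighted}, translated by $u$, with $k=K+1$ and $f=f_\be/M$. Since $Z_n$ is even, the term $(u,u+\be)$ of $I_n$ equals
\[
\tau(x-u)\sum_{h,w}\rho(h,w)f_\be(h)Z_n(u+w)
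\]
up to an error $CM\eta\,\tau(u)\tau(x-u)$, provided that $n$, $|u|$ and $|x-u|$ exceed a fixed threshold. The remaining $u$ are bounded in number and contribute $O(n^{2-d})$ to either expression.

We now sum over $u$. For each fixed $w$, \eqref{eq:ratio} and $Z_n\le\tau$ give
\[
\sum_u\tau(x-u)Z_n(u+w)=(Z_n*\tau)(x+w)=(Z_n*\tau)(x)+o(n^{4-d}).
\]
By \eqref{eq:rhoiic} and lattice symmetry, $\sum_{h,w}\rho(h,w)f_\be(h)$ is within $M\eta$ of
\[
\alpha_{K,M}=\E\min\big(y_{\cW_0\cap B_K(\be_1)}(\cW_{\be_1},\infty),M\big)
\]
for each of the $2d$ vectors $\be$. As $\eta$ is arbitrary,
\begin{equation}\label{eq:In}
I_n=2d\,\alpha_{K,M}(Z_n*\tau)(x)+o(n^{4-d}).
\end{equation}

It remains to remove the truncations. The last bound of Lemma~\ref{lem:errors} gives $f_\be\le C$, so $\alpha_{K,M}\le C$ uniformly in $K$ and $M$. Almost surely,
\[
y_{\cW_0\cap B_K(\be_1)}(\cW_{\be_1},\infty)=y_{\cW_0}(\cW_{\be_1},\infty)\qquad\text{for all large }K .
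\]
Indeed, if $\Xi$ fails, finitely many vertices of $\cW_0$ already cut $\be_1$ off from infinity. If $\Xi$ occurs, only the deleted vertices in the near side of the first pivotal edge of $\cW_{\be_1}$ matter, and that near side is finite. By bounded and then monotone convergence, $\lim_M\lim_K\alpha_{K,M}=\alpha$, and so $\alpha\le C$.

Insert \eqref{eq:In} into \eqref{eq:truncated} and divide by $n^{4-d}$. Let $n\to\infty$, then $K\to\infty$, then $M\to\infty$. The proposition follows from Lemma~\ref{lem:errors}.
\end{proof}

\subsection{Lower order terms}
\begin{proof}[Proof of Lemma~\ref{lem:errors}]
Both errors are controlled by the tail of one triangle diagram,
\[
\Delta_K(t)=\tau(t)\sum_{w\notin B_K}\tau(w)\tau(t-w).
\]
We have $\Delta_K(t)\le C\langle t\rangle^{6-2d}$, and $\Delta_K(t)\to0$ for each $t$ as $K\to\infty$. Since $2d-6\ge d+1$, it follows that $\sup_t\langle t\rangle^{d+1/2}\Delta_K(t)\to0$. By \eqref{eq:conv},
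\begin{equation}\label{eq:triangle}
(\Delta_0*\tau)(x)\le C\tau(x),\qquad(\Delta_K*\tau^{*2})(x)\le o_{K\to\infty}(1)\,\langle x\rangle^{4-d}.
\end{equation}

Suppose $y_A>0$. By Menger's theorem, $\omega'$ contains two open paths from $v$ to $z'$ and one from $z'$ to $x$, all edge-disjoint and possibly trivial. The value $y_A$ is at most $\Lambda$ times the number of vertices $w$ on the first path. At most $|B_K|$ of these lie in $B_K(v)$. Summing over the others and over $z'$, BK gives
\begin{align*}
\E\big(y_A-\Lambda|B_K|\big)^+&\le\Lambda\sum_{z'}\sum_{w\notin B_K(v)}\tau(v,w)\tau(w,z')\tau(v,z')\tau(z',x)\\
&=\Lambda(\Delta_K*\tau)(x-v).
\end{align*}
The case $K=0$ yields $\E\,y_A\le C\tau(v,x)$. If $M\ge\Lambda|B_K|$, we take $A=\cC$ and sum over $(u,v)$ to get $E_1\le C(\Delta_K*\tau^{*2})(x)$. By \eqref{eq:triangle}, this proves the bound on $E_1$.

If $y_\cC\ne y_{\cC\cap B_K(v)}$, then by (a) some $z\in\cC\setminus B_K(v)$ lies on an open self-avoiding path from $v$ to $x$ in $\omega'$. By BK in each of the two configurations,
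\[
E_2\le\sum_{(u,v)}\ \sum_{z\notin B_K(v)}\ \sum_w\tau(w)\tau(w,u)\tau(w,z)\,\tau(v,z)\tau(z,x).
\]
Use $\tau(w,u)\le C\tau(w,v)$ and put $t=z-w$. For fixed $w$ and $z$, the sum over $v$ of $\tau(w,v)\tau(w,z)\tau(v,z)$ is $\Delta_K(t)$. Hence $E_2\le C\sum_{w,t}\tau(w)\Delta_K(t)\tau(x-w-t)=C(\Delta_K*\tau^{*2})(x)$, and \eqref{eq:triangle} applies again.
\end{proof}

\section{Limit Statements}\label{sec:limit}

\subsection{Brownian Motion}
Let $p_t(\xi)=(2\pi t)^{-d/2}e^{-|\xi|^2/(2t)}$ be the heat kernel. For $\kappa\ge0$ set
\[
G_\kappa(\xi)=\int_0^\infty e^{-\kappa t}p_t(\xi)\,\mathrm dt,\qquad G(\xi)=G_0(\xi)=z_d|\xi|^{2-d}.
\]
The semigroup property gives the resolvent identity
\begin{equation}\label{eq:resolvent}
\kappa\,G_\kappa*G=G-G_\kappa .
\end{equation}
Brownian motion conditioned to hit $\be_1$ is the Doob transform by the function $G(\be_1-\cdot)$. Its lifetime $T_d$ satisfies $\Pp(T_d>t)=(p_t*G)(\be_1)/G(\be_1)$, so it has density $p_t(\be_1)/z_d=f_d(t)$. By scaling,
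\begin{equation}\label{eq:laplace}
G_\kappa(\xi)/G(\xi)=\E\,e^{-\kappa|\xi|^2T_d}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $c_0=\mathbf{c}/z_d$ and $\kappa=2d\beta c_0\alpha$. We claim that
\begin{equation}\label{eq:limit}
n^{d-2}Z_n(x_n)\longrightarrow c_0G_\kappa(\xi)\qquad\text{whenever }x_n/n\to\xi\ne0 .
\end{equation}

The functions $\zeta_n(\xi)=n^{d-2}Z_n(\lfloor n\xi\rfloor)$ satisfy $0\le\zeta_n(\xi)\le C|\xi|^{2-d}$. Given any sequence of values of $n$, pass to a subsequence along which $|\xi|^{d-2}\zeta_n(\xi)$ converges weak-$*$ in $L^\infty(\mathbb R^d)$. Denote the limit by $|\xi|^{d-2}\zeta(\xi)$. If $x_n/n\to\xi\ne0$, then
\[
n^{d-4}(Z_n*\tau)(x_n)=\int\zeta_n(\xi')\,n^{d-2}\tau(x_n-\lfloor n\xi'\rfloor)\,\mathrm d\xi'\longrightarrow c_0\,(\zeta*G)(\xi).
\]
Indeed, the functions $\xi'\mapsto|\xi'|^{2-d}n^{d-2}\tau(x_n-\lfloor n\xi'\rfloor)$ converge almost everywhere by \eqref{eq:twopt}. They are dominated by the functions $C|\xi'|^{2-d}|x_n/n-\xi'|^{2-d}$, which converge in $L^1$, so they converge in $L^1$ as well. Proposition~\ref{prop:equation} now gives
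\begin{equation}\label{eq:sublimit}
n^{d-2}Z_n(x_n)\longrightarrow c_0G(\xi)-\kappa(\zeta*G)(\xi).
\end{equation}
Taking $x_n=\lfloor n\xi\rfloor$, we find $\zeta+\kappa\,\zeta*G=c_0G$ almost everywhere. Convolve this with $\kappa G_\kappa$ and use \eqref{eq:resolvent} on both sides. The result is
\[
\kappa(\zeta*G)(\xi)=c_0\big(G(\xi)-G_\kappa(\xi)\big)\qquad\text{for every }\xi\ne0 .
\]
So the right side of \eqref{eq:sublimit} is $c_0G_\kappa(\xi)$. As this does not depend on the subsequence, \eqref{eq:limit} is proved.

We next check that $\alpha_P>0$. Take $Y=P$. If $\alpha_P=0$, then $\kappa=0$, and Fatou's lemma gives
\[
\liminf_{n\to\infty}\ n^{-2}\sum_uZ_n(u)=\liminf_{n\to\infty}\int\zeta_n\ \ge\ c_0\int G=\infty .
\]
This contradicts Lemma~\ref{lem:sum} with $\eps=n^{-2}$. The inequalities $\alpha_P\le\alpha_R\le\alpha_D$ follow from \eqref{eq:alpha}, and $\alpha_D<\infty$ by Proposition~\ref{prop:equation}.

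Finally, take $n=|x|$. By \eqref{eq:limit}, \eqref{eq:laplace} and compactness of the unit sphere,
\begin{equation}\label{eq:final}
\E_x\,e^{-Y(0,x)/|x|^2}\longrightarrow\E\exp\Big(-\frac{2d\mathbf{c}\beta}{z_d}\big(\lambda_P\alpha_P+\lambda_R\alpha_R+\lambda_D\alpha_D\big)T_d\Big)
\end{equation}
as $|x|\to\infty$, for all $\lambda_P,\lambda_R,\lambda_D\ge0$. The continuity theorem for Laplace transforms on $[0,\infty)^3$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}
For (i), choose $k$ with $F\subset B_k$. When $H_k\ne\dagger$, the indicator of $\{0\lra x\text{ off }F\}$ is a function $f(H_k)$, and on that event $|D^F(0,x)-D(0,x)|\le|H_k|$. By \eqref{eq:tight} we may therefore replace $D^F$ by $D$. Apply Corollary~\ref{cor:weighted} with $Y=\lambda D$ and $n=|x|$. By \eqref{eq:limit}, each ratio $Z_n(x-v)/\tau(x)$ converges to the right side of \eqref{eq:final}. Now use \eqref{eq:rhoiic} and let $\eta\to0$.

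For (ii), let $A_1$ and $A_2$ depend on the edges of $B_k$. For large $|x|$, the events $A_1$ and $A_2^x$ are conditionally independent given $\cC$. When $H_k\neq\dagger$, the probability $\Pp(A_1\mid\cC)$ is a function $f(H_k)$. So, with $g=\one_{A_2^x}$,
\[
\Pp_x(A_1\cap A_2^x)=\E_x[f(H_k)\,g]+o(1).
\]
By Corollary~\ref{cor:iic} applied at $x$, we have $\E[g;\,v\lra x]/\tau(x)\to\nu(A_2)$ for each fixed $v$. Now use \eqref{eq:regen} and \eqref{eq:rhoiic}, and let $\eta\to0$. \qed

\end{document}
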